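# Sharp Limits on Non-extensivity Effects in the Propagation of Cosmic Rays and Gamma Rays

Claude

*Autonomous unpublished manuscript*

**Abstract**

The cosmic microwave background leaves room for a Tsallis index $q$ that differs from unity by about one part in $10^5$. Anchordoqui and Torres found that such a deviation hardly affects the disintegration of iron, argued that the same is true for protons, and left the case of gamma rays open. In this paper we determine the largest possible effect, for every projectile, every energy and every cross section below a given ceiling. Let $\Lambda$ be the optical depth that this ceiling would produce over a Hubble length. We prove that the fractional change of the inverse attenuation length is at most $|q-1|(3+\ln\Lambda)^2/2$, and that for $q>1$ it can reach $(q-1)(\ln\Lambda)^2/2$. With present limits on $q$, the change is below 0.09% for nucleons and below 0.19% for nuclei and gamma rays. We also bound the change in the probability of any outcome of the stochastic propagation.

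*PACS numbers:* 05.20.-y, 98.70.Sa, 98.70.Vc

*Key words:* non-extensive statistics, cosmic rays, gamma rays

---

Tsallis' generalization of statistical mechanics [1] has been tested repeatedly against the cosmic microwave background (CMB); see Refs. [2–5]. Two photon distributions have been used in these tests. Let $x=\epsilon/kT$ and $\delta=q-1$, and let $f_1=1/(e^x-1)$ be the Planck occupation number. The first distribution is that of Tsallis, Sá Barreto and Loh [2],

$$
f_q=f_1\,(1+f_1)^{-\delta}\,(1+\delta B),\qquad B=\frac{x^2}{2}(1+f_1)(1+4f_1)-x(1+2f_1),
\tag{1}
$$

which we set to zero wherever it would be negative.¹ The second is the factorized distribution [4],

$$
f_q=\frac{1}{e^{\varphi}-1},\qquad \varphi=\frac{\ln(1+\delta x)}{\delta},
\tag{2}
$$

which vanishes for $1+\delta x\le0$. Fits to the COBE/FIRAS spectrum give $|\delta|<1.23\times10^{-5}$ for Eq. (1) and $|\delta|<1.0\times10^{-5}$ for Eq. (2), at 95% confidence [5]. We use $|\delta|\le1.3\times10^{-5}$ in all numerical examples.

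¹ *Equation (1) of Ref. [6] has $e^{x}$ instead of $e^{-x}$ in two numerators, which would make the radiated power diverge. We use the form of Ref. [2], as reproduced in Ref. [5].*

The same photons limit the range of ultra-high energy cosmic rays (CRs), through the Greisen–Zatsepin–Kuz'min (GZK) effect [7] and through photodisintegration [8]. Anchordoqui and Torres [6] asked whether a small value of $\delta$ could build up an appreciable effect along the way. They found none for iron, using one model of the cross section and displaying one Lorentz factor. They extended this conclusion to protons by a qualitative argument, and proposed photon–photon collisions as a further test. Later, Liu [9] estimated the shift of the GZK threshold from the mean photon energy of Eq. (2). Other uncertainties in the target photon fields have been assessed by comparing simulations for selected models [10].

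None of these works bounds the effect. A bound is not immediate, because $f_q/f_1-1\approx\delta x^2/2$ grows in the Wien tail, which is where the GZK suppression begins. In this letter we solve the worst-case problem for an arbitrary distortion, and evaluate the solution for Eqs. (1) and (2) without expanding them in $\delta$. We then pass from mean rates to entire propagation histories.

Consider an ultra-relativistic particle of energy $E$ and mass $M\ge0$ in an isotropic background with occupation number $f(x)$. We set $c=1$. A collision at angle $\theta$ has squared invariant mass $M^2+4EkTu$, where $u=x(1-\cos\theta)/2$. The flux factor $(1-\cos\theta)\,d\cos\theta/2$ equals $2u\,du/x^2$, with $0\le u\le x$. The photon density is $n_\gamma x^2f\,dx/2\zeta(3)$, where $n_\gamma$ is the Planckian density, at present $411\ {\rm cm}^{-3}$. Exchanging the two integrations gives the collision rate in its familiar form [11],

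$$
R=\frac{n_\gamma}{\zeta(3)}\int_0^\infty du\;u\,\sigma(u)\,F(u),\qquad F(u)=\int_u^\infty f(x)\,dx .
\tag{3}
$$

This holds for nucleons, nuclei and photons alike. It gives the fractional energy loss rate when $\sigma$ is the sum of the partial cross sections weighted by their inelasticities.

Our only assumption on the interaction is $0\le\sigma\le\sigma_m$. Write

$$
s=\frac{\sigma}{\sigma_m},\qquad R_m=n_\gamma\sigma_m,\qquad w(u)=\frac{uF_1(u)}{\zeta(3)},\qquad r(u)=\frac{F(u)}{F_1(u)},
$$

where $F_1=-\ln(1-e^{-u})$. Then $\int w\,du=1$ and $R=R_m\int s\,r\,w\,du$. The Planckian rate $R_1$ corresponds to $r=1$. The projectile and its energy enter only through the function $s$, so a bound that holds for all $0\le s\le1$ covers them all.

Every particle also loses energy to the cosmic expansion, at the rate $H$. Its attenuation length is therefore given by $\lambda^{-1}=R+H$. Further losses that do not depend on $q$, such as those on infrared photons, only reduce the fractional change in $\lambda^{-1}$. Put $\Lambda=R_m/H$ and define

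$$
J_\pm(\eta)=\int_0^\infty\big[\pm(r-1)-\eta\big]_+\,w\,du,\qquad [z]_+=\max(z,0).
\tag{4}
$$

These functions are continuous and non-increasing, so the equations

$$
J_\pm(\eta_\pm)=\eta_\pm/\Lambda
\tag{5}
$$

have unique roots $\eta_\pm\ge0$. For any $s$ and $\eta$,

$$
\pm(R-R_1)-\eta\Big(R_1+\frac{R_m}{\Lambda}\Big)=R_m\Big\{\int s\,[\pm(r-1)-\eta]\,w\,du-\frac{\eta}{\Lambda}\Big\}\le R_m\Big[J_\pm(\eta)-\frac{\eta}{\Lambda}\Big].
$$

Equality holds when $s=1$ where $\pm(r-1)>\eta$ and $s=0$ elsewhere. This is the argument of the Neyman–Pearson lemma [12]. Taking $\eta=\eta_\pm$, we obtain

$$
\pm(R-R_1)\le\eta_\pm\Big(R_1+\frac{R_m}{\Lambda}\Big),
\tag{6}
$$

and equality is attained. Thus $\eta_+$ and $\eta_-$ are exactly the largest fractional increase and decrease of $\lambda^{-1}$ that the spectrum $f$ can cause. Note that Eq. (6) holds for every $\Lambda>0$, whether or not $R_m/\Lambda$ is a physical loss rate.

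We can now state the main result. Let $\Lambda\ge10$ and $L=\ln\Lambda$. For Eq. (1) assume $|\delta|\ln(1+\Lambda)\le1$, and for Eq. (2) assume $|\delta|\le10^{-4}$ and $\Lambda\le10^9$. Then

$$
\boxed{\;\eta_\pm\le\frac{|q-1|}{2}\,(L+3)^2,\qquad\text{and}\qquad \eta_+\ge\frac{q-1}{2}\,L^2\quad\text{if } q>1.\;}
\tag{7}
$$

The worst case grows as the squared logarithm of the optical depth, and its leading coefficient cannot be improved.

The upper bound follows from an estimate that is not restricted to Tsallis statistics. Suppose that, for one choice of sign,

$$
\pm(f-f_1)\le(a_0+a_1x+a_2x^2)\,f_1+\rho(x),
\tag{8}
$$

with $a_i\ge0$ and $\rho\ge0$. Let $m=\int x^2\rho\,dx/2\zeta(3)$ be the fraction of photons in the remainder. We claim that, for that sign and $\Lambda\ge10$,

$$
\eta_\pm\le a_0+a_1(L+2)+a_2\big[(L+2)^2+1\big]+\Lambda m .
\tag{9}
$$

To prove this, observe that the polynomial $g$ in Eq. (8) is non-decreasing, while $e^xf_1$ decreases. Chebyshev's integral inequality with the weight $e^{-t}$ gives $\int_u^\infty gf_1\,dx\le G(u)F_1(u)$, where

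$$
G(u)=\int_0^\infty g(u+t)\,e^{-t}\,dt=a_0+a_1(u+1)+a_2\big[(u+1)^2+1\big].
$$

Hence $\pm(r-1)\le G+F_1^{-1}\int_u^\infty\rho\,dx$. The last term integrates to $m$ against $w$. Now set $v=L+1>3.3$. The function $G$ is non-decreasing, and $F_1(u)\le e^{-u}/(1-e^{-v})$ for $u\ge v$, so

$$
J_\pm\big(G(v)\big)\le m+\int_v^\infty[G(u)-G(v)]\,w\,du\le m+\frac{e^{-v}\big[a_1(v+2)+2a_2(v^2+4v+5)\big]}{\zeta(3)\,(1-e^{-v})}.
\tag{10}
$$

For $v\ge1+\sqrt5$ we have $2(v^2+4v+5)\le3(v^2+2v+2)$, so the last square bracket is at most $3G(v)$. Also, $e^{-v}=1/(e\Lambda)$ and $e\,\zeta(3)(1-e^{-v})>3$. It follows that

$$
J_\pm\big(G(v)+\Lambda m\big)\le J_\pm\big(G(v)\big)\le\frac{G(v)+\Lambda m}{\Lambda}.
$$

The root of Eq. (5) therefore cannot exceed $G(v)+\Lambda m$, which is Eq. (9).

Let us apply this to Eq. (1). The function $p=xf_1$ satisfies $0<p\le1$, $p\ge1-x/2$ and $xp<0.65$. In terms of it,

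$$
B=\frac{x^2}{2}-x+\frac52\,xp-2p(1-p).
$$

Since $0\le2p(1-p)\le xp$, we find

$$
0\le\frac{x^2}{2}-x+\frac32\,xp\le B\le\frac{x^2}{2}+1 .
\tag{11}
$$

The two correction factors in Eq. (1) thus act in opposite directions, and we treat these in turn.

In the direction of the sign of $\delta$, the relative deviation from $f_1$ is at most $|\delta|B$. Equation (9), with $a_0=|\delta|$ and $a_2=|\delta|/2$, then gives $|\delta|[(L+2)^2+3]/2$.

In the opposite direction the relative deviation is at most $(1+1/x)^{|\delta|}-1$, because $f_1\le1/x$. For $x\ge1/\Lambda$ this is at most

$$
a_0=(1+\Lambda)^{|\delta|}-1\le(e-1)\,|\delta|\ln(1+\Lambda).
$$

For $x<1/\Lambda$ it is at most $|\delta|/x$. We assign that part to $\rho$, which gives $\Lambda m\le|\delta|/2\zeta(3)$. Equation (9) now yields less than $|\delta|(2L+1)$. The bounds in both directions lie below $|\delta|(L+3)^2/2$.

For Eq. (2) we use the identities, valid for $1+\delta x>0$,

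$$
\frac{f_q}{f_1}-1=(e^{\Delta}-1)(1+f_q),\qquad \Delta=x-\varphi=\int_0^x\frac{\delta\,t}{1+\delta t}\,dt .
\tag{12}
$$

For $x\le40$ we have $|\Delta|\le|\delta|x^2/1.992<0.081$. Moreover $\varphi\ge x/1.004$, which implies $x^2f_q<1$. Consequently

$$
|f_q-f_1|\le1.05\,|\delta|\,(1+x^2/2)\,f_1\qquad(x\le40).
$$

For $x>40$, let $f_*$ and $\varphi_*$ denote Eq. (2) at $\delta=10^{-4}$, so that $f_q,f_1\le f_*$. If $\delta x\ge-1/3$, then $|\Delta|\le3|\delta|x^2/4$, and the mean value theorem gives $|f_q-f_1|\le|\Delta|f_*(1+f_*)$. If $\delta x<-1/3$, then $0\le f_q\le f_1$ and $|\delta|x^2>1$. In either case

$$
|f_q-f_1|\le|\delta|\,x^2f_*\qquad(x>40),
$$

and we take the right side as $\rho$. In this range both $\varphi_*$ and $x\varphi_*'$ exceed 39, so $f_*\le2e^{-39}(40/x)^{39}$. Integration gives $m<3\times10^{-11}|\delta|$. By Eq. (9),

$$
\eta_\pm\le|\delta|\Big\{\frac{1.05}{2}\big[(L+2)^2+3\big]+0.03\Big\},
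$$

which is less than $|\delta|(L+3)^2/2$ for $10\le\Lambda\le10^9$. This completes the upper bound.

We turn to the lower bound, with $\delta>0$. Both spectra satisfy

$$
F_q(u)-F_1(u)\ge\frac{\delta}{2}\,u^2e^{-u}\qquad(u\ge2).
\tag{13}
$$

For Eq. (1), combine $(1+f_1)^{-\delta}\ge1-\delta f_1$ with Eq. (11) and $\delta\le1$ to obtain

$$
\frac{f_q}{f_1}-1\ge\delta\big[B-f_1(1+\delta B)\big]\ge\delta\Big[\frac{x^2}{2}-x+(x^2-2)f_1\Big].
$$

For $x\ge2$ this gives $f_q-f_1\ge\delta(x^2/2-x)e^{-x}$, whose integral is Eq. (13). For Eq. (2), the geometric series gives $f_q-f_1\ge e^{-\varphi}-e^{-x}$. Since $\Delta(u)\ge\delta u^2/[2(1+\delta u)]$,

$$
\int_u^\infty e^{-\varphi}\,dx=\frac{(1+\delta u)\,e^{\Delta(u)-u}}{1-\delta}\ge\Big(1+\frac{\delta u^2}{2}\Big)e^{-u},
$$

and Eq. (13) follows again.

Now choose the step cross section with $s=1$ for $u>L$ and $s=0$ otherwise. Then

$$
\frac{R_q-R_1}{R_m}\ge\frac{\delta\,(L^3+3L^2+6L+6)}{2\zeta(3)\Lambda},\qquad
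\frac{R_1}{R_m}+\frac1\Lambda\le\frac{L+1}{\zeta(3)(\Lambda-1)}+\frac1\Lambda\le\frac{L+3}{\zeta(3)\Lambda}.
$$

The quotient exceeds $\delta L^2/2$, and Eq. (7) is proved.

The enhancement is not peculiar to a step cross section. By Eq. (13), any reaction with a threshold $u_0\ge2$ obeys

$$
\frac{R_q}{R_1}-1\ge\frac{\delta}{2}\,u_0^2\,(1-e^{-u_0})\qquad(\delta>0).
\tag{14}
$$

For photopion production $u_0\approx2.9\times10^{20}\,{\rm eV}/E$. At $3\times10^{19}$ eV the rate on the CMB therefore rises by more than $46\,\delta$, and the factor diverges as $E$ decreases. The attenuation length remains stable only because such rates eventually fall below $H$.

To obtain numbers we take $H^{-1}=1.32\times10^{28}$ cm. A ceiling $\sigma_m=1$ mb covers the energy losses of nucleons, and gives $\Lambda=5.4\times10^3$. A ceiling of 0.2 b covers both the giant resonance of nuclei up to iron [8] and the maximum, 0.17 b, of $\gamma\gamma\to e^+e^-$. It gives $\Lambda=1.1\times10^6$. At all energies for which these ceilings apply,

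$$
\Big|\frac{\lambda_1}{\lambda_q}-1\Big|\le
\begin{cases}
68\,|q-1|<0.09\% & \text{for nucleons},\\[2pt]
143\,|q-1|<0.19\% & \text{for nuclei and gamma rays}.
\end{cases}
\tag{15}
$$

The expansion preserves $f(x)$, so Eq. (7) also applies at redshift $z$, where $\Lambda$ is larger by at most $(1+z)^3$.

Other distortions can be read off from Eq. (9). For a change of temperature, $\partial f_1/\partial\ln T=(x+p)f_1\le(1+x)f_1$, so $|\partial\ln\lambda/\partial\ln T|\le L+3$. Equation (15) compares spectra at equal $T$. The temperature shift allowed in the fit of Ref. [5], $4.3\times10^{-5}$ K, adds at most 0.03%. A Compton distortion has

$$
|f/f_1-1|=|y\,(x+p)(x+2p-4)|\le|y|\,(x^2+4).
$$

Thus $\eta_\pm\le|y|[(L+2)^2+5]$, which is below 0.4% for $|y|<1.5\times10^{-5}$ [13].

We next ask whether the effect accumulates along a path. From here on, $\Lambda$ is any number not smaller than $\int R_m\,dt$ along the path, and $\eta<1$ is any upper bound on $\eta_\pm(\Lambda)$, such as that of Eq. (7).

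Integrating Eq. (6) shows that the optical depths of an absorption process satisfy $|\tau_q-\tau_1|\le\eta(1+\tau_1)$. The smaller of the two, $\tau$, obeys $1+\tau\ge(1-\eta)(1+\tau_1)$. Hence

$$
\big|e^{-\tau_q}-e^{-\tau_1}\big|\le\eta\,(1+\tau_1)\,e^{-\tau}\le\frac{\eta}{1-\eta}.
\tag{16}
$$

This applies directly to the mass evolution $A(t)=56\exp(-Rt/56)$ of Ref. [6]. With the cross section and the static background used there, $\Lambda=10^4$ suffices for a Hubble time. The mass number then changes by less than 0.06, for every Lorentz factor.

Mean values do not describe the fluctuations, for which propagation must be treated as a Markov jump process [14]. Follow one particle or, for a nucleus, the fragment that contains a given nucleon. We assume the following.

(i) Between collisions its state evolves by a law independent of $q$, which may include redshift and magnetic deflection.

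(ii) It collides with the CMB at the rate $R_m\,s\,r\,w\,du$, where $s$ may depend on the state and on time. The distribution of outcomes at given state, time and $u$ is independent of $q$.

(iii) All other events, such as decays, are independent of $q$.

Let $N$ be the mean number of CMB collisions in the Planckian case. Then, for every set $\mathcal S$ of histories,

$$
\big|P_q(\mathcal S)-P_1(\mathcal S)\big|\le\eta\left(2+\frac12\sqrt{\frac{N}{1-\eta}}\right).
\tag{17}
$$

Only the square root of the number of collisions appears.

The proof uses the relative entropy of paths, a known tool for the sensitivity analysis of jump processes [15]. It cannot be applied directly, since $r$ may be unbounded or may vanish. We therefore introduce an auxiliary process $\tilde P$, in which $r$ is replaced by the nearest value $\tilde r$ in $[1-\eta,1+\eta]$.

Run $P_q$ and $\tilde P$ together, letting them share collisions at the smaller of their two rates. While their histories agree, they separate at a rate of at most

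$$
R_m\int|r-\tilde r|\,w\,du=R_m\big[J_+(\eta)+J_-(\eta)\big]\le\frac{2\eta R_m}{\Lambda}.
$$

The probability that they ever separate is thus at most $2\eta$.

On the other hand, $\ln(dP_1/d\tilde P)$ equals $\int dt\int R_m\,s\,w\,(\tilde r-1)\,du$ minus the sum of $\ln\tilde r$ over the CMB collisions. Its mean under $P_1$ is the relative entropy,

$$
\mathcal K=\Big\langle\int dt\int du\,R_m\,s\,w\,(\tilde r-1-\ln\tilde r)\Big\rangle_1\le\frac{N\eta^2}{2(1-\eta)}.
$$

Pinsker's inequality, $|\tilde P(\mathcal S)-P_1(\mathcal S)|\le\sqrt{\mathcal K/2}$ [16], completes the proof of Eq. (17).

In the setting of Ref. [6], iron loses at least one nucleon per collision at fixed Lorentz factor, so $N\le55$. Take $\sigma_m=0.2$ b and a full Hubble time. Then no probability concerning the disintegration chain changes by as much as 0.011, whatever the branching ratios.

Pair production by charged CRs is usually treated as a continuous loss. This loss depends on $q$, contrary to (i), but it can be included when the background is static. Let the state consist of species and energy, let $\Lambda=R_m/H$, and let $-d\ln E/dt$ between collisions be $H$ plus the pair losses. By Eq. (6), non-extensivity multiplies this rate by a state-dependent factor $\alpha$ with $|\alpha-1|\le\eta$.

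In terms of the clock $dt'=\alpha\,dt$, the continuous loss is the Planckian one and all event rates are divided by $\alpha$. Put $\eta'=2\eta/(1-\eta)$ and suppose $\eta'<1$. Both $\tilde r/\alpha$ and $1/\alpha$ lie within $\eta'$ of unity, and the probability of separation before $t'=H^{-1}$ is at most $\eta'$. The preceding proof then shows that probabilities of histories, timed by the new clock, differ from the Planckian ones by at most

$$
\varepsilon=\eta'\left(1+\frac12\sqrt{\frac{N'}{1-\eta'}}\right).
$$

Here $N'$ is the Planckian mean number of discrete events of all kinds in the interval considered.

Let $\Pi(E,D)$ be the probability that the energy still exceeds $E$ after a distance $D$. The energy never increases, and $(1-\eta)t\le t'\le(1+\eta)t$. Taking the interval to be $(1+\eta)D\le H^{-1}$, we conclude that

$$
\Pi_1\big(E,(1+\eta)D\big)-\varepsilon\;\le\;\Pi_q(E,D)\;\le\;\Pi_1\big(E,(1-\eta)D\big)+\varepsilon .
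\tag{18}
$$

For nucleons with $N'\le100$, the GZK survival curve is therefore reproduced to within 0.09% in distance and 0.011 in probability.

In summary, the largest effect of non-extensivity on an attenuation length is given exactly by Eq. (5), and to leading logarithmic order it is $|q-1|(\ln\Lambda)^2/2$ for $q>1$. For either sign of $q-1$, present limits keep it below 0.2%. The conclusion of Ref. [6] thus holds for all projectiles and all cross sections under the stated ceilings, and extends to the fluctuations of the propagation. We do not claim that Eqs. (17) and (18) are optimal. Also, Eq. (15) relies on Eq. (1) or (2) to continue the spectrum beyond the FIRAS band; an unrelated excess of photons there would enter through the term $\Lambda m$ of Eq. (9).

In closing, we answer the question raised in Ref. [6] about gamma rays of $10^{15}$ eV. Their absorption length on the CMB is about 10 kpc [8], whereas $R_m^{-1}=4.6$ kpc for $\sigma_m=0.17$ b, so $R_1\ge0.4\,R_m$. We are free to take $\Lambda=10$ in Eqs. (6) and (7), which gives

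$$
\Big|\frac{R_q}{R_1}-1\Big|\le\frac{|q-1|}{2}\,(3+\ln10)^2\Big(1+\frac14\Big)<18\,|q-1|<2.4\times10^{-4}.
\tag{19}
$$

The loss time of these photons changes by less than 0.03%, far below the precision of present measurements.
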